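\documentclass[a4paper,11pt]{article}

\usepackage{a4wide}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{defi}[theo]{Definition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lemma}[theo]{Lemma}

\DeclareMathOperator{\rank}{rank}
\newcommand{\e}{\varepsilon}
\newcommand{\Esp}{\mathbb E}

\title{A short proof of the homological bound for hyperbolic percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Delfosse and Z\'emor bounded the critical probability of a self-dual
hyperbolic tiling by the last zero of an explicit series. We show that
this series is the integral of the probability that an edge lies
between two distinct infinite clusters. Their bound follows at once,
with no use of finite quotients, homology or Euler's formula.
\end{abstract}

\section{Introduction}

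For $m\geq 5$, let $G(m)=(V,E)$ be the graph of the tiling of the
hyperbolic plane by regular $m$-gons, with $m$ tiles around each
vertex. In bond percolation of parameter $p$, a random set
$\e\subset E$ of \emph{open} edges is formed by keeping the edges
independently, each with probability $p$. The connected components of
$(V,\e)$ are the \emph{clusters}. The \emph{critical probability}
$p_c$ is the value below which all clusters are almost surely finite,
and above which an infinite one almost surely exists.

Percolation on such graphs was developed by Benjamini and Schramm
\cite{BS01}. Our subject is an upper bound on $p_c$ due to Delfosse
and Z\'emor \cite{DZ16}, which grew out of their work on quantum codes
\cite{DZ13}. Fix a vertex $v$ and put
\begin{equation}\label{eq:D}
D(p)=\frac 2m\sum_{C}\frac1{|V(C)|}
\left(p^{|E(C)|}(1-p)^{|\partial(C)|}-(1-p)^{|E(C)|}p^{|\partial(C)|}\right).
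\end{equation}
The sum is over the finite connected subgraphs $C$ that contain $v$,
and $\partial(C)$ consists of the edges outside $E(C)$ that touch
$V(C)$. The theorem of Delfosse and Z\'emor
\cite[Theorem~7.1]{DZ16} is that
\begin{equation}\label{eq:ph}
p_c\ \leq\ p_h:=\sup\left\{p\in[0,1/2]\ :\ p-\frac2m+D(p)=0\right\}.
\end{equation}

Although this statement concerns $G(m)$ alone, its proof in
\cite{DZ16} takes place on closed surfaces. It starts from
\v{S}ir\'a\v{n}'s arithmetic construction of finite tilings that agree
with $G(m)$ on large balls. It then computes the dimension of the
homology of a random subgraph, shows that this dimension is sublinear
below $p_c$, and passes to the limit. Woolls and Pryadko
\cite[Theorem~13]{WP20} later proved that the homological threshold
equals $p_c$, as conjectured in \cite{DZ16}. They too count cycles and
clusters in finite quotients, and they add an analyticity argument.

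We shall stay in the infinite graph and look at what happens when a
single edge is opened. There are three possibilities: the edge absorbs
a finite cluster into another cluster, it completes a cycle, or it
bridges two infinite clusters. The two halves of the series
\eqref{eq:D} account for the first two possibilities, and the third
cannot occur below $p_c$.

The ideas that we combine are classical. Comparing the numbers of
clusters per vertex of a lattice and of its dual is due to Sykes and
Essam \cite{SE64}. On $\mathbb Z^d$, the derivative of this number was
related to edges between infinite clusters by Aizenman, Kesten and
Newman \cite{AKN87}. The double count \eqref{eq:count} is the simplest
case of the mass transport principle \cite{Ha97,BLPS99}, which
\cite{BS01} uses to obtain an Euler formula for random hyperbolic
tilings. Closest to our method is the work of Lyons, Peres and Schramm
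on minimal spanning forests \cite{LPS06}. Bridging edges appear in the
proof of their Proposition~3.6, our Lemma~\ref{lemma:dual} is the
duality between cycles and cuts behind their Theorem~4.1, and the case
$p=1$ of our Lemma~\ref{lemma:kappa} amounts to their result that the
wired forest has expected degree~$2$. None of these results is assumed
in the proof of \eqref{eq:ph}. To our knowledge, this route to
\eqref{eq:ph} is new.

\paragraph{Outline and results:}
Section~\ref{section:background} sets up notation. In
Section~\ref{section:main} we prove Theorem~\ref{theo:main}, which
states that for every $p\in[0,1]$,
$$
p-\frac2m+D(p)=\int_0^p b(q)\,dq,
$$
where $b(q)$ is the probability that, once a given edge is removed,
its endpoints lie in distinct infinite clusters. The bound
\eqref{eq:ph} is Corollary~\ref{coro:main}, and its proof is complete
at the end of that section.

The remaining sections are complements. Section~\ref{section:rank}
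recovers the interpretation of $D(p)$ as a limit of rank differences,
and Section~\ref{section:partial} recovers the bounds given by partial
sums of \eqref{eq:D}. In Section~\ref{section:conclusion} we deduce
the equality $p_c=p_h$ with the help of a theorem of \cite{BS01}.

\section{Background on the tiling and its clusters}
\label{section:background}

\subsection{Symmetry and duality}

Let $\Gamma$ be the group of orientation-preserving isometries of the
tiling. It is transitive on vertices and on edges. The stabilizer of a
vertex consists of $m$ rotations, and that of an edge consists of the
identity and a half-turn. Hence, if $\phi:V\times E\to[0,\infty)$
satisfies $\phi(gv,ge)=\phi(v,e)$ for all $g\in\Gamma$, then for any
vertex $v_0$ and any edge $e_0$,
\begin{equation}\label{eq:count}
2\sum_{e\in E}\phi(v_0,e)
=\sum_{g\in\Gamma}\phi(v_0,ge_0)
=\sum_{g\in\Gamma}\phi(g^{-1}v_0,e_0)
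=m\sum_{v\in V}\phi(v,e_0).
\end{equation}

The dual graph has the tiles as vertices, and one edge $e^*$ across
each $e\in E$. It is isomorphic to $G(m)$. When $\e$ is a percolation
of parameter $p$, the set $\e^*=\{e^*: e\notin\e\}$ is a percolation
of parameter $1-p$ on the dual graph.

\subsection{The weight of a vertex}

Give the vertex $v$ the \emph{weight} $w(v,\e)=1/n$ if its cluster has
$n$ vertices, with $1/\infty=0$. A finite cluster thus has total
weight $1$, and an infinite one has total weight $0$. Let
$\kappa(p)=\Esp_p\,w(v,\e)$, and note that $\kappa(1)=0$. A finite
connected subgraph $C$ containing $v$ is the cluster of $v$ with
probability $p^{|E(C)|}(1-p)^{|\partial(C)|}$. So the series
\eqref{eq:D} converges absolutely, and
\begin{equation}\label{eq:Dkappa}
D(p)=\frac2m\bigl(\kappa(p)-\kappa(1-p)\bigr).
\end{equation}

\section{Computation of the function $D(p)$}\label{section:main}

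\begin{defi}
Let $\e\subset E$ and $e\in E$, and consider the clusters of the two
endpoints of $e$ in $\e\setminus\{e\}$. The edge $e$ is called
\begin{itemize}
\item \emph{absorbing} if they are distinct and at least one is finite,
\item \emph{bridging} if they are distinct and both are infinite,
\item \emph{cyclic} if they coincide.
\end{itemize}
The probabilities of these three events at parameter $p$ are denoted
by $a(p)$, $b(p)$ and $c(p)$.
\end{defi}

These probabilities do not depend on $e$, and they add up to $1$.

\begin{theo}\label{theo:main}
For every $p\in[0,1]$, we have
$$
p-\frac2m+D(p)=\int_0^p b(q)\,dq.
$$
\end{theo}

\begin{coro}[Delfosse and Z\'emor]\label{coro:main}
For $m\geq5$, the function $p-\frac2m+D(p)$ vanishes on $[0,p_c]$, and
$p_c\leq p_h$.
\end{coro}

\begin{proof}
For $q<p_c$ there is almost surely no infinite cluster, so $b(q)=0$.
This gives the first claim. At $p=1/2$ every term of \eqref{eq:D} is
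zero, and the function equals $\frac12-\frac2m>0$. Hence $p_c<1/2$,
and $p_c$ belongs to the set whose supremum is $p_h$.
\end{proof}

The theorem comes from two lemmas. The first uses planarity and the
second uses symmetry.

\begin{lemma}\label{lemma:dual}
The edge $e$ is cyclic for $\e$ if and only if $e^*$ is absorbing for
$\e^*$. Consequently, $c(p)=a(1-p)$.
\end{lemma}

\begin{proof}
If $e$ is cyclic, it lies on a simple cycle whose other edges are
open. This cycle encloses finitely many tiles, among them exactly one
of the two tiles along $e$, and no edge of $\e^*\setminus\{e^*\}$
crosses it. So $e^*$ is absorbing.

Conversely, let $S$ be a finite cluster of $\e^*\setminus\{e^*\}$ that
contains exactly one of the two tiles along $e$. Let $Z$ be the finite
set of edges that border exactly one tile of $S$. Then $e\in Z$, and
the other edges of $Z$ are open because their duals leave $S$. Every
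vertex has even degree in $Z$, since $Z$ is a sum modulo $2$ of
boundaries of tiles. The endpoints of $e$ are therefore the only
vertices of odd degree in $Z\setminus\{e\}$, so they lie in the same
component of it.
\end{proof}

\begin{lemma}\label{lemma:kappa}
For every $p\in[0,1]$, we have
$\displaystyle 1-\kappa(p)=\frac m2\int_0^p a(q)\,dq$.
\end{lemma}

\begin{proof}
The weight that $v$ loses when $e$ is opened is
$$
\delta(v,e,\e)=w(v,\e\setminus\{e\})-w(v,\e\cup\{e\})\ \geq\ 0.
$$
We apply \eqref{eq:count} to
$\phi(v,e)=\int_0^p\Esp_q\,\delta(v,e,\e)\,dq$. All terms are
nonnegative, so sums and integrals may be exchanged freely.

\medskip
{\em Sum over the vertices---}
Opening an absorbing edge takes the total weight of the clusters at
its endpoints from $2$ to $1$, or from $1$ to $0$. Opening a bridging
or cyclic edge changes no weight. Thus $\sum_v\delta(v,e,\e)$ is the
indicator of the event that $e$ is absorbing, and
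$$
\sum_{v}\phi(v,e)=\int_0^p a(q)\,dq.
$$

{\em Sum over the edges---}
Open each edge $e$ at a time $U_e$, these times being independent and
uniform in $(0,1)$, hence almost surely distinct. The set
$\e_q=\{e:U_e\leq q\}$ is a percolation of parameter $q$. The weight
of $v$ starts at $1$. While the cluster of $v$ is finite, this weight
stays constant until the first of the finitely many edges leaving the
cluster opens. If that edge is $e$, the cluster gains vertices and the
weight drops by $\delta(v,e,\e_{U_e})$. If there are infinitely many
such drops, the weight tends to $0$ along them and is $0$ from then
on. Every other edge has $\delta(v,e,\e_{U_e})=0$. In all cases the
drops telescope, and
$$
1-w(v,\e_p)=\sum_{e}\mathbf 1_{\{U_e\leq p\}}\,\delta(v,e,\e_{U_e}).
$$
Since $\delta(v,e,\e)$ does not depend on the state of $e$,
conditioning on $U_e$ shows that the term of index $e$ has expectation
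$\phi(v,e)$. Hence
$$
\sum_{e}\phi(v,e)=1-\kappa(p),
$$
and \eqref{eq:count} gives the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:main}]
Subtract the identity of Lemma~\ref{lemma:kappa} at $1-p$ from the
same identity at $1$. Since $\kappa(1)=0$, we get, with
Lemma~\ref{lemma:dual},
$$
\frac2m\,\kappa(1-p)=\int_{1-p}^1a(q)\,dq=\int_0^p c(q)\,dq.
$$
Lemma~\ref{lemma:kappa} also gives
$\frac2m\kappa(p)=\frac2m-\int_0^pa(q)\,dq$. By \eqref{eq:Dkappa},
\[
p-\frac2m+D(p)=\int_0^p\bigl(1-a(q)-c(q)\bigr)\,dq=\int_0^pb(q)\,dq.
\qedhere
\]
\end{proof}

\section{The rank difference function of finite tilings}
\label{section:rank}

In \cite{DZ16}, the function $D(p)$ is first defined from finite
tilings, and Theorem~5.3 of that paper identifies it with the series
\eqref{eq:D} for $0<p\leq1/2$. We did not need this identification,
but weights give it in a few lines, for every $p$. The rank of a set
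of edges will mean the rank over $\mathbb F_2$ of its incidence
matrix, that is, the number of vertices minus the number of clusters.

\begin{theo}\label{theo:rank}
Let $G_t$ be finite tilings of surfaces, with edge sets $E_t$. Suppose
that in $G_t$ and in its dual, every ball of radius $r_t$ is
isomorphic, as a rooted graph, to the ball of radius $r_t$ of $G(m)$,
where $r_t\to\infty$. Then, for every $p\in[0,1]$,
$$
\lim_{t\to\infty}\Esp_p\left(\frac{\rank\e^*-\rank\e}{|E_t|}\right)=D(p).
$$
\end{theo}

\begin{proof}
For large $t$, both $G_t$ and its dual are $m$-regular, so each has
$\frac2m|E_t|$ vertices. The number of clusters of a finite graph is
its total weight, whence
$$
\rank\e^*-\rank\e=\sum_{v}w(v,\e)-\sum_{f}w(f,\e^*),
$$
where $v$ runs over the vertices and $f$ over the tiles of $G_t$. For
$n<r_t$, the event that the cluster of $v$ has $n$ vertices is decided
in the ball of radius $r_t$ around $v$, so it has the same probability
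as in $G(m)$. Larger clusters give a weight between $0$ and $1/r_t$.
Therefore $\Esp_p\,w(v,\e)$ is within $1/r_t$ of $\kappa(p)$, and
likewise $\Esp_p\,w(f,\e^*)$ is within $1/r_t$ of $\kappa(1-p)$. We
conclude by \eqref{eq:Dkappa}.
\end{proof}

This applies to the tilings used in \cite{DZ16}, so
Theorem~\ref{theo:main} and Corollary~\ref{coro:main} hold with either
definition of $D(p)$.

\section{Bounds on the critical probability from partial sums}
\label{section:partial}

Numerical bounds are obtained by keeping finitely many terms of
\eqref{eq:D}, as in \cite[Theorem~6.1]{DZ16}.

\begin{theo}\label{theo:partial}
Let $D_n$ be a finite partial sum of \eqref{eq:D}. If $p\in(0,1]$
satisfies $p-\frac2m+D_n(p)\geq0$, then $p_c\leq p_h\leq p$.
\end{theo}

\begin{proof}
We may assume $p<1/2$. By Lemma~\ref{lemma:iso} below, every term of
\eqref{eq:D} is then positive, so $p-\frac2m+D(p)>0$. This function is
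nondecreasing by Theorem~\ref{theo:main}, so all its zeros are smaller
than $p$.
\end{proof}

In \cite{DZ16}, the positivity of the terms is deduced from the exact
isoperimetric constant of $G(m)$, found in \cite{HJL02}. A count with
Euler's formula is enough for this purpose.

\begin{lemma}\label{lemma:iso}
For $m\geq5$, every finite connected subgraph $C$ of $G(m)$ satisfies
$|\partial(C)|>|E(C)|$.
\end{lemma}

\begin{proof}
Add to $C$ all the edges between its vertices, and then all the
vertices and edges lying in its bounded faces. This can only enlarge
$E(C)$ and shrink $\partial(C)$. We may therefore assume that each
edge of $\partial(C)$ has exactly one endpoint in $C$, and that the
bounded faces of $C$, say $k$ in number, are tiles. Then
$m|V(C)|=2|E(C)|+|\partial(C)|$ and $mk\leq2|E(C)|$. Multiplying
$|V(C)|-|E(C)|+k=1$ by $m$ gives $|\partial(C)|\geq(m-4)|E(C)|+m$.
\end{proof}

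With the table of subgraphs of at most $8$ edges computed in
\cite{DZ16}, which we have not recomputed, Theorem~\ref{theo:partial}
returns the bound $p_c(G(5))<0.3$ of that paper.

\section{Concluding comments}\label{section:conclusion}

Theorem~\ref{theo:main} also shows why the bound is sharp. The
following statement was conjectured in \cite{DZ16} and proved in
\cite{WP20}.

\begin{theo}
For $m\geq5$, the zero set of $p-\frac2m+D(p)$ in $[0,1]$ is
$[0,p_c]$. In particular, $p_c=p_h$.
\end{theo}

Here we use one outside result \cite[Theorem~3.7]{BS01}: for bond
percolation on a transitive, nonamenable, planar graph with one end,
such as $G(m)$, the numbers of infinite clusters of $\e$ and $\e^*$
almost surely form one of the pairs $(1,0)$, $(0,1)$,
$(\infty,\infty)$.

\begin{proof}
By Theorem~\ref{theo:main} and Corollary~\ref{coro:main}, it suffices
to show that $b(q)>0$ on the interval $(p_c,1/2]$, which we have seen
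to be nonempty. For such $q$, both $q$ and $1-q$ exceed $p_c$, so both
$\e$ and $\e^*$ have infinite clusters almost surely. By the quoted
result, $\e$ has infinitely many.

Let $B(x,y)$ be the event that the vertices $x$ and $y$ lie in
distinct infinite clusters. Among the pairs for which it has positive
probability, choose one at minimal distance. Suppose that $x$ and $y$
are not adjacent, and let $z$ be the neighbour of $x$ on a shortest
path to $y$. Since $B(x,z)$ has probability $0$, almost surely on
$B(x,y)$ the vertex $z$ is outside the cluster of $y$. Opening the
edge $xz$ then produces a configuration in $B(z,y)$. As only one edge
was modified, $B(z,y)$ has positive probability, contrary to
minimality. So $xy$ is an edge, and it is bridging on $B(x,y)$.
\end{proof}

Finally, the computation in \cite{DZ16} shows that $p-\frac2m+D(p)$ is
the limiting expected dimension, per edge, of the homology carried by
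the open edges of the finite tilings. Read in this way,
Theorem~\ref{theo:main} says that homology appears on large closed
surfaces at exactly the rate at which edges bridge infinite clusters
in the plane.

\end{document}
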